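\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.3cm,right=2.3cm,top=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}
\def\CC{\mathbb C}
\def\EE{\mathcal E}
\def\KK{\mathcal K}
\def\NN{\mathcal N}
\def\JJ{\mathcal J}
\def\uu{\mathbf u}
\def\vv{\mathbf v}
\def\ee{\mathbf e}
\def\bS{\mathbf S}
\def\bG{\mathbf G}
\def\bX{\mathbf X}
\def\bU{\mathbf U}
\def\bD{\mathbf D}
\def\bSig{\boldsymbol\Sigma}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Binary alloys with different elastic moduli]{Uniqueness and Non-Uniqueness for a Diffuse Interface Model for Binary Alloys with Different Elastic Moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}
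\keywords{Cahn--Larch\'e system, inhomogeneous elasticity, weak solutions, non-uniqueness, convergence to equilibrium}

\begin{abstract}
We study the Cahn--Larch\'e system with a logarithmic free energy and an elasticity tensor that depends on the concentration, and we decide whether its weak solutions are unique. In two space dimensions they are unique for every material and become regular at once. In three dimensions uniqueness fails: for an explicit smooth material under a smooth load, one initial datum generates a continuum of weak solutions, all obeying the energy inequality. The example rests on a discontinuous equilibrium. We prove that no such equilibrium exists if the stiffness is monotone in the concentration, however large the contrast. In that case every weak solution is eventually regular and, for analytic coefficients, converges to a single equilibrium.
\end{abstract}
\maketitle

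\section{Introduction}

This paper is concerned with phase separation in an elastically stressed binary alloy. The two phases of such an alloy usually differ both in lattice spacing and in stiffness. The standard diffuse interface description, which goes back to Larch\'e and Cahn \cite{LC}, is the system
\begin{alignat}{2}
\partial_t c&=\Delta\mu&&\quad\text{in }\Omega\times(0,\infty),\label{CL1}\\
\mu&=-\Delta c+\Psi'(c)+W_{,c}(c,\EE(\uu))&&\quad\text{in }\Omega\times(0,\infty),\label{CL2}\\
\dv\bS&=\mathbf 0,\qquad \bS=W_{,\EE}(c,\EE(\uu))&&\quad\text{in }\Omega\times(0,\infty),\label{CL3}
\end{alignat}
completed by
\begin{alignat}{2}
\partial_{\mathbf n}c=\partial_{\mathbf n}\mu&=0,\qquad \bS\mathbf n=\mathbf g&&\quad\text{on }\partial\Omega\times(0,\infty),\label{CL4}\\
c|_{t=0}&=c_0&&\quad\text{in }\Omega.\label{CL5}
\end{alignat}
The body occupies a smooth bounded domain $\Omega\subset\R^n$, $n=2,3$. The unknowns are the concentration difference $c$, the chemical potential $\mu$ and the displacement $\uu$, whose strain is $\EE(\uu)=\frac12(\nabla\uu+\nabla\uu^T)$. The surface load $\mathbf g$ is given. The chemical and elastic energy densities are
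\begin{gather*}
\Psi(c)=F(c)-\frac{\theta_0}{2}c^2,\qquad F(c)=\frac\theta2\big((1+c)\ln(1+c)+(1-c)\ln(1-c)\big),\\
W(c,\EE)=\frac12\,\CC(c)\big(\EE-\EE^*(c)\big):\big(\EE-\EE^*(c)\big),
\end{gather*}
where $\theta,\theta_0>0$, $\CC(c)$ is the elasticity tensor and $\EE^*(c)$ is the stress-free strain. Elasticity is called \emph{homogeneous} if $\CC$ is constant and \emph{inhomogeneous} otherwise.

Garcke constructed global weak solutions for inhomogeneous elasticity, with smooth potentials in \cite{G03} and with the logarithmic one in \cite{G05}. He proved uniqueness when $\CC$ is constant and $\EE^*$ is affine. Homogeneous elasticity is also the setting of Carrive, Miranville and Pi\'etrus \cite{CMP} and of the strong well-posedness theory of Garcke, Lam and Signori \cite{GLS}. A viscous variant was treated by Bonetti et al.\ \cite{BCD}, and short-time strong solutions of a poroelastic extension were obtained by Abels and Haselb\"ock \cite{AH}. As far as we know, the uniqueness of weak solutions for inhomogeneous elasticity has remained open since \cite{G03,G05}. The obstacle is that $W_{,c}$ is then quadratic in $\nabla\uu$, whereas $\uu$ solves an elliptic system whose coefficients are not known to be continuous.

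We answer this question. Weak solutions are unique for every material if $n=2$, and for small contrast if $n=3$ (Theorem~\ref{thm:unique}). They are not unique in general if $n=3$ (Theorem~\ref{thm:non}). We also treat three-dimensional materials of arbitrary contrast for which $\CC'\geq0$, such as the usual linear interpolation between a soft and a hard phase. For them we prove that every weak solution eventually becomes strong, separates from the pure phases and converges to an equilibrium (Theorem~\ref{thm:long}). The planar result is short, and the main work lies in three dimensions.

Our starting point is an idea which Abels, Garcke and Poiatti \cite{AGP} used for multi-phase flows. They test an implicit time step with the increment of the chemical potential. The singular potential then contributes with a good sign, and one obtains a bound on $\nabla\mu$ already at the discrete level. We show that in this estimate the elastic terms are controlled by the strain at the \emph{previous} time step alone (Lemma~\ref{lem:elastic}). The estimate thus becomes a closed recursion, and both regularity and uniqueness reduce to a static question: does a bound on $\nabla\mu$ in $L^2$ imply a bound on the strain in some $L^p$ with $p>n$? Our passage from regularity to separation and convergence also follows the plan of \cite{AGP}, which builds on \cite{AW,AGG}.

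The static question has a positive answer if $\CC'\ge0$. In that case $c$ is almost subharmonic, so that around any point it oscillates on a bounded number of scales only. This use of the Green function is modelled on the theory of elliptic systems with a one-sided condition \cite{HW,GG}. In general the answer is negative. In the spirit of De Giorgi \cite{DG} and Giusti and Miranda \cite{GMi} we design a material with an equilibrium that is homogeneous of degree zero. Their examples cannot be used directly, because our coefficients depend on a single scalar which must solve its own equation. We arrange that the Eshelby force \cite{Esh} on the singularity does not vanish, whereas solutions produced by the time discretization carry no such force. This route to non-uniqueness was found for the harmonic map flow by Coron \cite{Cor}; see also \cite{BCGS}.

The paper is organized as follows. Section~\ref{sec:frame} fixes the notation and the assumptions. Section~\ref{sec:prel} contains the static theory and the notions of solution, and Section~\ref{sec:main} states the main results. The time discretization is analyzed in Section~\ref{sec:disc}. The four main theorems are proved in Sections~\ref{sec:ex}--\ref{sec:long}.

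\section{The mathematical framework}\label{sec:frame}

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and the inner product of $L^2(\Omega)$, and $\overline f$ for the mean of $f$. For $f\in H^1(\Omega)'$ with zero mean, $\NN f$ is the solution with zero mean of $-\Delta\NN f=f$ under the Neumann condition, and $\|f\|_{-1}=\|\nabla\NN f\|$. We fix $m\in(-1,1)$ and set
\[
\KK=\{c\in H^1(\Omega):\ |c|\le1,\ \overline c=m\}.
\]
For $x_0\in\overline\Omega$ we put $\Omega_r=\Omega\cap B_r(x_0)$ and
\[
[f]_{p,r}=\Big(\frac1{|\Omega_r|}\int_{\Omega_r}|f|^p\Big)^{1/p}.
\]
We only use radii $r\le r_0$. Here $r_0=r_0(\Omega)\le1$ is so small that $|\Omega_r|$ is comparable to $r^n$ and the scaled Sobolev--Poincar\'e inequalities hold on $\Omega_r$, uniformly in $x_0$ and $r$.

Let $\mathrm{Sym}$ be the space of symmetric $n\times n$ matrices. Let $\mathbb A(x)$ be a measurable field of symmetric maps on $\mathrm{Sym}$, bounded and uniformly positive definite. By Korn's inequality, for each $\bG\in L^2(\Omega;\mathrm{Sym})$ there is exactly one $\vv\in H^1(\Omega)^n$, orthogonal to the rigid motions, with
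\begin{equation}\label{lin}
(\mathbb A\EE(\vv),\EE(\boldsymbol\phi))=(\bG,\EE(\boldsymbol\phi))\qquad\forall\boldsymbol\phi\in H^1(\Omega)^n.
\end{equation}
We use the following classical estimates.

\begin{lemma}\label{lem:lin}
The solution of \eqref{lin} has the following properties, with constants depending on $\Omega$ and on the ellipticity bounds.
\begin{enumerate}
\item $[\nabla\vv]_{2,r/2}\le C[\nabla\vv]_{3/2,r}+C\|\bG\|_\infty$. Moreover, $\|\nabla\vv\|_{p_0}\le C\|\bG\|_\infty$ for some $p_0\in(2,4]$.
\item If $\mathbb A\in C^\alpha(\overline\Omega)$ with $0<\alpha<1$, then $\|\nabla\vv\|_p\le C\|\bG\|_p$ for $1<p<\infty$, and $\|\nabla\vv\|_{C^\alpha}\le C\|\bG\|_{C^\alpha}$. Here $C$ also depends on $p$, $\alpha$ and $\|\mathbb A\|_{C^\alpha}$.
\item If $\mathbb A$ is constant and $\bG=0$ in $\Omega_r$, then $\sup_{\Omega_{r/2}}|\nabla\vv|\le C[\nabla\vv]_{3/2,r}$. The same bound holds for harmonic functions in $\Omega_r$ with zero Neumann data on $\partial\Omega\cap B_r(x_0)$.
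\end{enumerate}
\end{lemma}

The first bound in (1) combines the inequalities of Caccioppoli, Korn and Sobolev--Poincar\'e, and the second follows by Gehring's lemma; see \cite{G05,GM}. Points (2) and (3) belong to the $L^p$ and Schauder theory of coercive systems \cite{ADN}, \cite[Chapter 6]{Mor}.

The following assumption is always in force.
\begin{itemize}
\item[(\textbf{W0})] $\CC$ and $\EE^*$ are smooth on $[-1,1]$, and each $\CC(s)$ is symmetric and positive definite on $\mathrm{Sym}$. The load $\mathbf g$ is smooth and has zero resultant force and moment.
\end{itemize}
Solving a traction problem with constant coefficients, we find $\bS^*\in C^\infty(\overline\Omega;\mathrm{Sym})$ with $\dv\bS^*=\mathbf 0$ and $\bS^*\mathbf n=\mathbf g$. For measurable $c$ with $|c|\le1$, the elastic problem is therefore \eqref{lin} with $\mathbb A=\CC(c)$ and $\bG=\CC(c)\EE^*(c)+\bS^*$. We call its solution $\uu[c]$. By Lemma~\ref{lem:lin},
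\begin{equation}\label{meyers}
\|\nabla\uu[c]\|_{p_0}+\|W_{,c}(c,\EE(\uu[c]))\|_{p_0/2}\le C.
\end{equation}
From now on $C$ may depend on $\Omega$, $m$, $\Psi$, $W$ and $\mathbf g$. Some results need one of the following further assumptions.
\begin{itemize}
\item[(\textbf{W1})] $\max_s|\CC(s)-\CC(0)|\le 1/(2C_*)$, where $C_*$ is the norm on $L^4$ of the map $\bG\mapsto\nabla\vv$ for $\mathbb A=\CC(0)$.
\item[(\textbf{W2})] $\CC'(s)$ is positive semidefinite for all $s\in[-1,1]$.
\item[(\textbf{W3})] $\CC$ and $\EE^*$ are real analytic in $(-1,1)$.
\end{itemize}
The case $\CC'\le0$ reduces to (\textbf{W2}) on replacing $c$ by $-c$. We refer to three situations:
\[
\text{(I) } n=2;\qquad \text{(II) } n=3\text{ and (\textbf{W1})};\qquad \text{(III) } n=3\text{ and (\textbf{W2})}.
\]
In cases (I) and (II) there is $p\in(n,4]$ such that
\begin{equation}\label{good}
\|\nabla\uu[c]\|_p\le C\qquad\text{for all measurable $c$ with }|c|\le1 .
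\end{equation}
In case (I) this is \eqref{meyers}. In case (II) one moves $(\CC(c)-\CC(0))\EE(\uu)$ to the right-hand side and applies the contraction principle in $W^{1,4}$.

\section{Preliminaries}\label{sec:prel}

We first compare two elastic equilibria. It is essential that only one of the two strains appears on the right-hand side.

\begin{lemma}\label{lem:elastic}
Let $|c_1|,|c_2|\le1$ and $\EE_i=\EE(\uu[c_i])$. Then
\[
\|\EE_1-\EE_2\|^2+\int_\Omega|W_{,c}(c_1,\EE_1)-W_{,c}(c_2,\EE_2)|\,|c_1-c_2|\le C\int_\Omega(1+|\EE_2|^2)|c_1-c_2|^2 .
\]
In particular, if $|c_j|\le1$ and $c_j\to c$ in measure, then $\uu[c_j]\to\uu[c]$ in $H^1$.
\end{lemma}

\begin{proof}
Put $v=c_1-c_2$ and $\bD=\EE_1-\EE_2$. The stresses satisfy
\[
(\bS_1-\bS_2,\bD)=0,\qquad |\bS_1-\bS_2-\CC(c_1)\bD|\le C(1+|\EE_2|)|v|.
\]
This gives the bound on $\|\bD\|^2$. Inserting $W_{,c}(c_1,\EE_2)$, we also find
\[
|W_{,c}(c_1,\EE_1)-W_{,c}(c_2,\EE_2)|\le C(1+|\EE_2|+|\bD|)|\bD|+C(1+|\EE_2|^2)|v|.
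\]
Since $|v|\le2$, the product with $|v|$ is at most $C|\bD|^2+C(1+|\EE_2|^2)v^2$. The last assertion follows by dominated convergence.
\end{proof}

We call $(c,\mu)\in\KK\times H^1(\Omega)$ a \emph{state} if $|c|<1$ a.e., $F'(c)\in L^1(\Omega)$ and
\begin{equation}\label{state}
\int_\Omega\nabla c\cdot\nabla\zeta+F'(c)\zeta=\int_\Omega f\zeta\quad\forall\zeta\in H^1(\Omega)\cap L^\infty(\Omega),\qquad f:=\mu+\theta_0c-W_{,c}(c,\EE(\uu[c])).
\end{equation}
This is the weak form of \eqref{CL2}--\eqref{CL3}. Note that $c$ determines $\mu$. An \emph{equilibrium} is a state with constant $\mu$.

\begin{lemma}\label{lem:state}
\begin{enumerate}
\item Every state satisfies $\|\nabla c\|^2+\|\mu\|_{H^1}\le C(1+\|\nabla\mu\|)$.
\item If $f\in L^q(\Omega)$ with $1<q<\infty$, then $\|F'(c)\|_q\le\|f\|_q$ and $\|c\|_{W^{2,q}}\le C_q(1+\|f\|_q)$.
\item Let $p>n$ and $R>0$. There is $\Lambda=\Lambda(p,R)>0$ such that any two states with $\|\nabla\uu[c_2]\|_p\le R$ satisfy
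\begin{equation}\label{mono}
(\mu_1-\mu_2,c_1-c_2)\ge\tfrac12\|\nabla(c_1-c_2)\|^2-\Lambda\|c_1-c_2\|_{-1}^2 .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We take $\zeta=c-m$ and use \eqref{meyers} together with the well-known bound $F'(s)(s-m)\ge C^{-1}|F'(s)|-C$. This gives $\|\nabla c\|^2+\|F'(c)\|_1\le C(1+\|\nabla\mu\|)$. Then $\zeta=1$ bounds $\overline\mu$.

(2) Let $\zeta_j=\operatorname{sign}(c)\min\{|F'(c)|^{q-1},j|F'(c)|,j\}$. This is a nondecreasing Lipschitz function of $c$, and $|\zeta_j|^{q'}\le F'(c)\zeta_j$. Hence \eqref{state} and H\"older's inequality give $\int F'(c)\zeta_j\le\|f\|_q^q$. We let $j\to\infty$ and apply the $L^q$ theory of the Neumann Laplacian.

(3) We test the difference of the two equations with $v=c_1-c_2$. The monotonicity of $F'$ and Lemma~\ref{lem:elastic} yield
\[
(\mu_1-\mu_2,v)\ge\|\nabla v\|^2-C(1+R^2)\|v\|_{2p/(p-2)}^2 .
\]
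Since $p>n$, the embedding of $H^1$ into $L^{2p/(p-2)}$ is compact. Ehrling's lemma gives \eqref{mono}.
\end{proof}

The main result of this section is the regularity of states.

\begin{theorem}\label{thm:static}
Assume (I), (II) or (III). For every $M>0$ there is $K=K(M)$ such that each state with $\|\nabla\mu\|\le M$ satisfies
\[
\|c\|_{W^{2,6}}+\|F'(c)\|_6+\|\nabla\uu[c]\|_{C^{1/2}}\le K .
\]
\end{theorem}

\begin{proof}
Write $\uu=\uu[c]$, and let $K$ denote constants that may depend on $M$. By Lemma~\ref{lem:state}, $\|\mu\|_6+\|\nabla c\|\le K$.

It suffices to bound $c$ in some $C^\alpha(\overline\Omega)$. Indeed, Lemma~\ref{lem:lin}(2) then bounds $\nabla\uu$ in $L^\infty$, so that $\|f\|_6\le K$. Lemma~\ref{lem:state}(2) and a second use of Lemma~\ref{lem:lin}(2) give the assertion. In cases (I) and (II), \eqref{good} and Lemma~\ref{lem:state}(2) bound $c$ in $W^{2,p/2}$, which embeds into a H\"older space because $p>n$. It remains to treat case (III). All constants below are independent of the center $x_0\in\overline\Omega$.

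\smallskip
\underline{Step 1: one scale.} Put $\phi(r)=1+[\nabla\uu]_{2,r}$ and $o(r)=\min_{|a|\le1}[c-a]_{6,r}\le2$. We claim that
\begin{equation}\label{onescale}
\phi(\gamma r)\le C_1\big(1+\gamma^{-2}o(r)\big)\phi(r)+C_1\gamma^{-2}\qquad\text{for }0<\gamma\le\tfrac14 ,
\end{equation}
with $C_1$ independent of $\gamma$ and $M$. Let $a$ attain the minimum. Then $\uu$ solves \eqref{lin} with $\mathbb A=\CC(a)$ and
\[
\bG=(\CC(a)-\CC(c))\EE(\uu)+\CC(c)\EE^*(c)+\bS^* .
\]
Split $\uu=\vv_1+\vv_2$, where $\vv_1$ has datum $\bG\mathbf 1_{\Omega_r}$. Lemma~\ref{lem:lin}(2) and H\"older's inequality give
\[
\|\nabla\vv_1\|_{3/2}\le Cr^2\big(o(r)\phi(r)+1\big).
\]
By Lemma~\ref{lem:lin}(3), $\sup_{\Omega_{r/2}}|\nabla\vv_2|\le C\phi(r)$. Thus
\[
[\nabla\uu]_{3/2,2\gamma r}\le C\gamma^{-2}\big(o(r)\phi(r)+1\big)+C\phi(r),
\]
and Lemma~\ref{lem:lin}(1) proves \eqref{onescale}.

We now fix $\gamma$ with $2C_1\gamma^{1/2}\le1$ and set $r_j=\gamma^jr_0$. We call the index $j$ \emph{bad} if $o(r_j)>\gamma^2$.

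\smallskip
\underline{Step 2: the number of bad indices is at most $K$.} By (\textbf{W2}),
\[
W_{,c}=\tfrac12\CC'(c)(\EE-\EE^*):(\EE-\EE^*)-\bS:(\EE^*)'\ge-C(1+|\nabla\uu|).
\]
Let $k=-1+\gamma^2/2$ and $v=(c-k)^+\in[0,2]$. On $\{c>k\}$ we have
\[
f-F'(c)\le f_0:=|\mu|+C(1+|\nabla\uu|)+|F'(k)|,\qquad \|f_0\|\le K .
\]
Let $G$ solve $-\Delta G+G=\mathbf 1_{\Omega_\rho}/|\Omega_\rho|$ with the Neumann condition. Then $G$ is Lipschitz and $\int G=1$. The Green function of this operator is comparable to $|x-y|^{-1}$, by the two-sided Gaussian bounds for the Neumann heat kernel \cite{GS}. Hence $\|G\|\le C$ and $G(x)\ge C^{-1}(\rho+|x-x_0|)^{-1}$. With $\zeta=vG$ in \eqref{state} we obtain
\[
\int_\Omega G|\nabla v|^2\le2\int_\Omega f_0G-\frac12\int_\Omega\nabla(v^2)\cdot\nabla G\le 2\|f_0\|\|G\|+\frac12\int_\Omega v^2G\le K .
\]
We let $\rho\to0$. If $v_j$ is the mean of $v$ on $\Omega_{r_j}$, the Sobolev--Poincar\'e inequality gives
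\[
\sum_{j\ge0}[v-v_j]_{6,r_j}^2\le C\sum_{j\ge0}\frac1{r_j}\int_{\Omega_{r_j}}|\nabla v|^2\le C\int_\Omega\frac{|\nabla v|^2}{|x-x_0|}\le K .
\]
Since $|c-k-v|\le\gamma^2/2$ and $|k+v_j|\le1$, every bad index satisfies $[v-v_j]_{6,r_j}\ge\gamma^2/2$. The claim follows.

\smallskip
\underline{Step 3: H\"older continuity.} Put $y_j=r_j^{1/2}\phi(r_j)$. By \eqref{onescale}, $y_{j+1}\le y_j+Cr_j^{1/2}$ if $j$ is not bad, and $y_{j+1}\le Cy_j$ for every $j$. Step 2 therefore gives $\sup_jy_j\le K$. Consequently,
\[
\int_{\Omega_r}|\nabla\uu|^2+\int_{\Omega_r}|f|\le Kr^2\qquad\text{for }r\le r_0 .
\]
Let $\tilde c$ minimize the Dirichlet integral among the functions in $H^1(\Omega)$ that agree with $c$ outside $\Omega_r$. Then $|\tilde c|\le1$. We test \eqref{state} with $c-\tilde c$. Since $F$ is convex and bounded,
\[
\int_{\Omega_r}|\nabla(c-\tilde c)|^2\le2\int_{\Omega_r}|f|+\int_{\Omega_r}\big(F(\tilde c)-F(c)\big)\le Kr^2 .
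\]
Together with Lemma~\ref{lem:lin}(3) for $\tilde c$, this yields
\[
\int_{\Omega_\rho}|\nabla c|^2\le C\Big(\frac\rho r\Big)^3\int_{\Omega_r}|\nabla c|^2+Kr^2\qquad\text{for }\rho\le r\le r_0 .
\]
Campanato's iteration lemma \cite[Chapter 5]{GM} gives $\int_{\Omega_\rho}|\nabla c|^2\le K\rho^2$. By Morrey's theorem, $\|c\|_{C^{1/2}(\overline\Omega)}\le K$.
\end{proof}

The total energy is
\begin{equation}\label{energy}
E(c)=\int_\Omega\frac12|\nabla c|^2+\Psi(c)+\min_{\uu\in H^1(\Omega)^n}\Big\{\int_\Omega W(c,\EE(\uu))-\int_{\partial\Omega}\mathbf g\cdot\uu\Big\}.
\end{equation}
The minimum is attained at $\uu[c]$. It is bounded, and by Lemma~\ref{lem:elastic} it is continuous under convergence of $c$ in measure. We can now introduce weak and strong solutions.

\begin{definition}[Weak solution]\label{def:weak}
Let $c_0\in\KK$. A weak solution of \eqref{CL1}--\eqref{CL5} is a pair $(c,\mu)$, accompanied by $\uu(t)=\uu[c(t)]$, such that
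\begin{gather*}
c\in L^\infty(0,\infty;H^1(\Omega)),\qquad\partial_tc\in L^2(0,\infty;H^1(\Omega)'),\qquad c(0)=c_0,\\
\mu\in L^2_{loc}([0,\infty);H^1(\Omega)),\qquad\nabla\mu\in L^2(0,\infty;L^2(\Omega)),
\end{gather*}
and such that, for a.e.\ $t$, the pair $(c(t),\mu(t))$ is a state and
\[
\langle\partial_tc,\zeta\rangle+(\nabla\mu,\nabla\zeta)=0\qquad\forall\zeta\in H^1(\Omega).
\]
\end{definition}

\begin{definition}[Strong solution]
A weak solution is strong on an open set $J\subset(0,\infty)$ if
\[
c\in L^\infty_{loc}(J;W^{2,6}(\Omega))\cap H^1_{loc}(J;H^1(\Omega)),\quad\mu\in L^\infty_{loc}(J;H^1(\Omega)),\quad\uu\in L^\infty_{loc}(J;C^{1,1/2}(\overline\Omega)).
\]
\end{definition}

For a strong solution, $c$ is continuous on $\overline\Omega\times J$. Finally, for $c\in\KK$ and a divergence-free field $\bX\in C_0^\infty(\Omega)^n$ we set, summing over repeated indices,
\begin{equation}\label{defJ}
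\JJ_\bX(c)=\int_\Omega\big(\partial_jc\,\partial_kc+\partial_ju_i\,S_{ik}\big)\partial_kX_j,\qquad\uu=\uu[c].
\end{equation}
Since $\dv\bS=\mathbf 0$, adding a rigid motion to $\uu$ does not change this integral.

\section{Main results}\label{sec:main}

The existence of weak solutions is due to Garcke \cite{G05}. We need it with the additional identity \eqref{eshelby}.

\begin{theorem}[Existence of a weak solution]\label{thm:ex}
Assume (\textbf{W0}). For each $c_0\in\KK$ there is a weak solution which satisfies
\begin{equation}\label{enineq}
E(c(t))+\int_0^t\|\nabla\mu\|^2\le E(c_0)\qquad\text{for all }t\ge0
\end{equation}
and, for every divergence-free $\bX\in C_0^\infty(\Omega)^n$,
\begin{equation}\label{eshelby}
\JJ_\bX(c(t))=-\int_\Omega c(t)\,\bX\cdot\nabla\mu(t)\qquad\text{for a.e. }t>0 .
\end{equation}
\end{theorem}

The next two theorems answer the uniqueness question.

\begin{theorem}[Uniqueness]\label{thm:unique}
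Assume (\textbf{W0}). Let $n=2$, or let $n=3$ and assume (\textbf{W1}). Then each $c_0\in\KK$ generates exactly one weak solution, and this solution is strong on $(0,\infty)$. There is $\Lambda>0$ such that any two solutions with data in $\KK$ satisfy
\[
\|c_1(t)-c_2(t)\|_{-1}\le e^{\Lambda t}\|c_1(0)-c_2(0)\|_{-1}.
\]
If $n=2$, then in addition $\sup_{t\ge t_1}\|c(t)\|_\infty<1$ for every $t_1>0$.
\end{theorem}

\begin{theorem}[Non-uniqueness in three dimensions]\label{thm:non}
Let $\Omega$ be the unit ball of $\R^3$, and let $\theta,\theta_0>0$ be arbitrary. There are $\CC$, $\EE^*$ and $\mathbf g$ satisfying (\textbf{W0}), and a function $c_*\in H^1(\Omega)\cap C^\infty(\overline\Omega\setminus\{0\})$ with $|c_*|\le\frac12$, such that the following holds with $m=\overline{c_*}$.
\begin{enumerate}
\item $(c_*,0)$ is an equilibrium, and $c_*$ is discontinuous at the origin.
\item There is a continuum of distinct weak solutions with initial datum $c_*$, all of which satisfy the energy inequality \eqref{enineq}.
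\end{enumerate}
\end{theorem}

By point (1), a three-dimensional weak solution may stay singular for all time. Monotonicity of the stiffness excludes this, with no restriction on the contrast.

\begin{theorem}[Regularity and asymptotic behavior]\label{thm:long}
Assume (\textbf{W0}) and one of (I), (II), (III). Let $(c,\mu)$ be any weak solution.
\begin{enumerate}
\item Local uniqueness: if $(c_0,\mu_0)$ is a state for some $\mu_0$, then all weak solutions with datum $c_0$ coincide on $[0,\tau]$, where $\tau>0$ depends on $c_0$ only through a bound for $\|\nabla\mu_0\|$.
\item Regularity: the solution is strong on an open subset of $(0,\infty)$ whose complement is bounded and has measure zero.
\item Separation: there are $T,\delta>0$ such that $|c|\le1-\delta$ in $\overline\Omega\times[T,\infty)$.
\item Convergence: under (\textbf{W3}) there is an equilibrium $(c_\infty,\mu_\infty)$ such that $c(t)\to c_\infty$ in $H^2(\Omega)$ and $\uu(t)\to\uu[c_\infty]$ in $C^1(\overline\Omega)$ as $t\to\infty$.
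\end{enumerate}
\end{theorem}

\begin{remark}
Theorem~\ref{thm:long} covers the usual law $\CC(c)=\frac{1-c}2\CC_-+\frac{1+c}2\CC_+$ with affine $\EE^*$, for arbitrary anisotropic tensors $\CC_+\ge\CC_->0$.
\end{remark}

\begin{remark}
The material in Theorem~\ref{thm:non} is anisotropic and is built for the purpose, and the load is not a uniform stress. For $n=3$ and large contrast, we do not decide whether uniqueness for all times holds under (\textbf{W2}), for isotropic materials, or among the solutions that satisfy \eqref{eshelby}.
\end{remark}

\section{Time discretization scheme}\label{sec:disc}

As in \cite{G03}, we fix $h>0$, put $c^0=c_0$ and choose
\begin{equation}\label{scheme}
c^{k+1}\in\operatorname*{argmin}_{c\in\KK}\Big\{E(c)+\frac1{2h}\|c-c^k\|_{-1}^2\Big\}.
\end{equation}
A minimizer exists by the direct method. Point (3) below is the counterpart of the discrete higher-order estimate of \cite{AGP}.

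\begin{theorem}[Properties of a time step]\label{thm:disc}
Let $c^k\in\KK$.
\begin{enumerate}
\item There is $\mu^{k+1}$ such that $(c^{k+1},\mu^{k+1})$ is a state and
\begin{equation}\label{disc1}
\mu^{k+1}-\overline{\mu^{k+1}}=-\NN\frac{c^{k+1}-c^k}h,\qquad E(c^{k+1})+\frac h2\|\nabla\mu^{k+1}\|^2\le E(c^k).
\end{equation}
\item $\JJ_\bX(c^{k+1})=-\int_\Omega c^{k+1}\bX\cdot\nabla\mu^{k+1}$ for every divergence-free $\bX\in C_0^\infty(\Omega)^n$.
\item If $(c^k,\mu^k)$ is a state and $\|\nabla\uu[c^k]\|_p\le R$ for some $p>n$, then, with $\Lambda=\Lambda(p,R)$,
\begin{equation}\label{disc2}
(1-2\Lambda h)\|\nabla\mu^{k+1}\|^2+h\Big\|\nabla\frac{c^{k+1}-c^k}h\Big\|^2\le\|\nabla\mu^k\|^2 .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Write $c=c^{k+1}$ and $\uu=\uu[c]$.

\underline{Point (1).} We vary $c$ along segments in $\KK$ and keep $\uu$ fixed. This shows that $c$ minimizes over $\KK$ the convex functional
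\[
v\mapsto\int_\Omega\frac12|\nabla v|^2+F(v)-f_1v,\qquad f_1=\theta_0c-W_{,c}(c,\EE(\uu))-\NN\frac{c-c^k}h\in L^1(\Omega).
\]
Its infimum under the constraints $|v|\le1$ and $\overline v=m'$ is a finite convex function of $m'\in[-1,1]$, and so it has a subgradient at $m$. Hence the mass constraint can be dropped if $f_1$ is replaced by $f=f_1+\lambda$ for a suitable $\lambda\in\R$. With the convention $F'(\pm1)=\pm\infty$, monotone convergence gives
\begin{equation}\label{VI}
\int_\Omega\nabla c\cdot\nabla(v-c)+(F'(c)-f)(v-c)\ge0\qquad\forall v\in H^1(\Omega),\ |v|\le1 .
\end{equation}
The choice $v=0$ shows that $|c|<1$ a.e.\ and $F'(c)\in L^1$. Taking for $v$ the truncation of $c$ at $\pm(1-\eta)$, we obtain
\begin{equation}\label{layer}
\frac1\eta\int_{\{|c|>1-\eta\}}|\nabla c|^2\le\int_{\{|c|>1-\eta\}}|f|\to0\qquad\text{as }\eta\to0 .
\end{equation}
Let $\zeta\in H^1\cap L^\infty$ and $\zeta_\eta=\zeta\min\{1,(1-|c|)/\eta\}$. For small $s$, both functions $c\pm s\zeta_\eta$ are admissible in \eqref{VI}. Thus \eqref{state} holds for $\zeta_\eta$, and by \eqref{layer} it holds for $\zeta$. We set $\mu^{k+1}=\lambda-\NN(c-c^k)/h$. The inequality in \eqref{disc1} follows by comparison with $c^k$.

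\underline{Point (2).} Let $\Phi_s$ be the flow of $\bX$. We compare $(c,\uu)$ with $(c\circ\Phi_s^{-1},\uu\circ\Phi_s^{-1})$. Since $\Phi_s$ preserves volume and is the identity near $\partial\Omega$, this leaves the mass, the integral of $\Psi$ and the work of the load unchanged. After a change of variables, the derivative at $s=0$ of the gradient and elastic energies is $-\JJ_\bX(c)$. The derivative of the last term in \eqref{scheme} is
\[
-\Big(\NN\frac{c-c^k}h,\bX\cdot\nabla c\Big)=-\int_\Omega c\,\bX\cdot\nabla\mu^{k+1}.
\]
The sum of the two derivatives vanishes.

\underline{Point (3).} We test the time step with $\mu^{k+1}-\mu^k$ and use \eqref{mono} with $c_2=c^k$:
\begin{align*}
\tfrac12\|\nabla\mu^{k+1}\|^2-\tfrac12\|\nabla\mu^k\|^2&\le\big(\nabla\mu^{k+1},\nabla(\mu^{k+1}-\mu^k)\big)=-\frac1h(\mu^{k+1}-\mu^k,c-c^k)\\
&\le-\frac1{2h}\|\nabla(c-c^k)\|^2+\frac\Lambda h\|c-c^k\|_{-1}^2 .
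\end{align*}
Since $\|c-c^k\|_{-1}=h\|\nabla\mu^{k+1}\|$, this is \eqref{disc2}.
\end{proof}

\section{Proof of Theorem \ref{thm:ex}}\label{sec:ex}

Let $(c_h,\mu_h)$ equal $(c^{k+1},\mu^{k+1})$ on $(kh,(k+1)h]$, and let $\hat c_h$ be the piecewise affine interpolant of the $c^k$. Thus $\partial_t\hat c_h=\Delta\mu_h$. By \eqref{disc1}, $c_h$ and $\hat c_h$ are bounded in $L^\infty(0,\infty;H^1)$, and $\nabla\mu_h$ is bounded in $L^2(0,\infty;L^2)$. Put $q=p_0/2>1$. By Lemma~\ref{lem:state} and \eqref{meyers}, for every $T>0$,
\begin{equation}\label{bounds}
\|\mu_h\|_{L^2(0,T;H^1)}+\|F'(c_h)\|_{L^2(0,T;L^q)}+\|c_h\|_{L^2(0,T;W^{2,q})}\le C(T,c_0).
\end{equation}
By the Aubin--Lions lemma, along a subsequence, $c_h(t)$ and $\hat c_h(t)$ converge in $L^2$ to some $c(t)$ for every $t$. We may assume that $c_h\to c$ a.e.\ and that $\mu_h\rightharpoonup\mu$ in $L^2(0,T;H^1)$ for every $T$.

By \eqref{bounds} and the theorems of Fatou and Vitali, $|c|<1$ a.e.\ and $F'(c_h)\to F'(c)$ in $L^1(\Omega\times(0,T))$. By Lemma~\ref{lem:elastic}, $\uu[c_h]\to\uu[c]$ in $L^2(0,T;H^1)$. Moreover,
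\[
\int_0^T\|\nabla(c_h-c)\|^2\le\int_0^T\|\Delta(c_h-c)\|_q\|c_h-c\|_{q'}\to0 .
\]
We can therefore pass to the limit in \eqref{state}, in the time step and in Theorem~\ref{thm:disc}(2). Hence $(c,\mu)$ is a weak solution and satisfies \eqref{eshelby}.

For \eqref{enineq} we use De Giorgi's variational interpolation. For $t=kh+\sigma$ with $0<\sigma\le h$, let $(\tilde c_h(t),\tilde\mu_h(t))$ be a state obtained from $c^k$ by one step of length $\sigma$. The identity of \cite[Theorem 3.1.4]{AGS} for minimizing movements reads here
\[
E(c^{k+1})+\frac12\int_{kh}^{(k+1)h}\big(\|\nabla\mu_h\|^2+\|\nabla\tilde\mu_h\|^2\big)=E(c^k).
\]
The functions $\tilde c_h(t)$ are bounded in $H^1$ and $\|\tilde c_h(t)-c^k\|_{-1}^2=O(h)$. So $\tilde c_h(t)\to c(t)$ in $L^2$. Fix a time $t$ at which $(c(t),\mu(t))$ is a state. Along any subsequence with $\|\nabla\tilde\mu_h(t)\|$ bounded, the limit passage above applies at this fixed time. As $c(t)$ determines $\mu(t)$, we get $\tilde\mu_h(t)\rightharpoonup\mu(t)$ in $H^1$. Hence $\liminf_h\|\nabla\tilde\mu_h(t)\|\ge\|\nabla\mu(t)\|$ for a.e.\ $t$. Summation over $k$, lower semicontinuity and Fatou's lemma give \eqref{enineq}. \qed

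\section{Proof of Theorem \ref{thm:unique}}\label{sec:unique}

\subsection{A weak-strong estimate}
Let $(c_1,\mu_1)$ and $(c_2,\mu_2)$ be weak solutions with data in $\KK$. Suppose that $\|\nabla\uu[c_2(t)]\|_p\le R$ for some $p>n$ and a.e.\ $t$ in an interval. There, by \eqref{mono},
\begin{equation}\label{ws}
\frac12\frac{d}{dt}\|c_1-c_2\|_{-1}^2=-(\mu_1-\mu_2,c_1-c_2)\le\Lambda(p,R)\|c_1-c_2\|_{-1}^2 .
\end{equation}
No extra regularity and no energy inequality are required of $c_1$. In cases (I) and (II) the hypothesis always holds, by \eqref{good}. Gronwall's lemma gives uniqueness and continuous dependence.

\subsection{Propagation of regularity}

\begin{lemma}\label{lem:prop}
Assume (I), (II) or (III). For each $M>0$ there is $\tau=\tau(M)\in(0,1]$ with the following property. Let $(c,\mu)$ be a weak solution, and let $(c(t_0),\mu_0)$ be a state with $\|\nabla\mu_0\|\le M$. Then $c$ is determined on $[t_0,t_0+\tau]$ by $c(t_0)$, and
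\begin{equation}\label{prop}
\operatorname*{ess\,sup}_{(t_0,t_0+\tau)}\|\nabla\mu\|^2\le4\|\nabla\mu_0\|^2,\qquad\int_{t_0}^{t_0+\tau}\|\nabla\partial_tc\|^2\le3\|\nabla\mu_0\|^2 .
\end{equation}
In particular, the solution is strong on $(t_0,t_0+\tau)$. In cases (I) and (II), $\tau$ does not depend on $M$.
\end{lemma}

\begin{proof}
We may take $t_0=0$. By Theorem~\ref{thm:static}, a single constant $\Lambda$ serves in \eqref{mono} whenever $\|\nabla\mu_2\|\le2M$. In cases (I) and (II) it can be chosen independently of $M$, by \eqref{good}. Let $\tau=\min\{1,1/(8\Lambda)\}$. We run the scheme from $(c^0,\mu^0)=(c(0),\mu_0)$ with $h\le\tau$ and put $d_k=\|\nabla\mu^k\|^2$.

If $d_k\le4M^2$, then \eqref{disc2} applies and gives $d_{k+1}\le e^{4\Lambda h}d_k$. By induction, $d_k\le e^{4\Lambda kh}d_0\le4d_0$ whenever $kh\le2\tau$. Summing \eqref{disc2}, we also find
\[
\int_0^\tau\|\nabla\partial_t\hat c_h\|^2\le d_0+16\Lambda\tau d_0\le3d_0 .
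\]
The weak solution obtained from this scheme in Section~\ref{sec:ex} therefore satisfies \eqref{prop}. By Theorem~\ref{thm:static} it is strong, with bounded strain, on $(0,\tau)$. By \eqref{ws}, every weak solution with the same datum agrees with it on $[0,\tau]$.
\end{proof}

Assume (I) or (II). Let $t\ge t_1>0$ and $\sigma=\min\{t_1,\tau/2\}$. There is $t_0\in(t-\sigma,t)$ at which $(c,\mu)$ is a state and
\begin{equation}\label{meanvalue}
\|\nabla\mu(t_0)\|^2\le\frac1\sigma\int_{t-\sigma}^t\|\nabla\mu\|^2 .
\end{equation}
The interval $(t_0,t_0+\tau)$ contains $[t,t+\tau/2]$. Hence the solution is strong on $(0,\infty)$, and $\nabla\mu\in L^\infty(t_1,\infty;L^2)$.

\subsection{Separation in two dimensions}
We use the exponential integrability argument that goes back to \cite{MZ}. For a.e.\ $t\ge t_1$, Theorem~\ref{thm:static} bounds $W_{,c}$ and $\nabla c$ in $L^\infty$, uniformly in $t$. Since $\|\mu\|_q\le C\sqrt q\,\|\mu\|_{H^1}$ for $q\ge2$, Lemma~\ref{lem:state}(2) gives $\|F'(c)\|_q\le K\sqrt q$. Summing the exponential series, we get
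\[
\int_\Omega(1-|c|)^{-3}\le\int_\Omega e^{6|F'(c)|/\theta}\le K .
\]
If $1-|c(x_0,t)|\le\delta\le r_0$, the Lipschitz bound makes the left-hand side at least $1/(K\delta)$. So $1-|c|$ is bounded below by a positive constant for a.e.\ $t\ge t_1$, and by continuity for all $t\ge t_1$. \qed

\section{Proof of Theorem \ref{thm:non}}\label{sec:non}

We first write down a displacement and a stress. We then find a concentration and a material that fit them. The lower-case letters introduced in this section are local to it.

\subsection{A singular displacement and a singular stress}
For $x=(y,x_3)\in\R^2\times\R$, $x\ne0$, let
\[
r=|x|,\qquad s=\frac{x_3}r,\qquad\omega=\frac yr,\qquad w=|\omega|^2=1-s^2 .
\]
For a function $f$ of $s$ we have
\begin{equation}\label{rules}
\nabla_y(r^kf)=r^{k-1}(kf-sf')\,\omega,\qquad\partial_3(r^kf)=r^{k-1}(ksf+wf').
\end{equation}
Given $\varepsilon>0$, we define the following polynomials in $s$:
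\begin{gather*}
a=1+w,\qquad q=1-3w=3s^2-2,\qquad d=1+6w,\qquad z=2+7w-6w^2,\\
\ell=\varepsilon(2+s),\qquad\kappa=\varepsilon(1+70s^4),\qquad p=\varepsilon(30s^6-28s^4+s^2-2),\\
P=\kappa q,\qquad B=wd+p-wP,\qquad b(s)=-\int_0^s(1+3w+\ell).
\end{gather*}
Differentiation gives
\begin{equation}\label{ids}
\begin{gathered}
(sa)'=-q,\qquad wa'-sa=-s(1+3w),\qquad(sp)'=P,\\
wz'-sz=s(30w^2-21w-2)=s(swd)'.
\end{gathered}
\end{equation}
Let $\bU=(a\omega,b)$, which is homogeneous of degree $0$. By \eqref{rules} and \eqref{ids}, its strain $\bD=\EE(\bU)$ is the first matrix below. The second matrix defines our stress.
\[
\bD=\frac1r\begin{pmatrix}aI_2+q\,\omega\otimes\omega&\frac12s\ell\,\omega\\[2pt]\frac12s\ell\,\omega^T&wb'\end{pmatrix},\qquad
\bSig=\frac1r\begin{pmatrix}BI_2+P\,\omega\otimes\omega&sd\,\omega\\[2pt]sd\,\omega^T&z\end{pmatrix}.
\]
By \eqref{rules}, the horizontal and vertical parts of $r^2\dv\bSig$ are
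\[
\big(-(sB)'+3s^2P-swP'+(swd)'\big)\omega\qquad\text{and}\qquad-s(swd)'+wz'-sz .
\]
Both vanish by \eqref{ids}. Hence $\dv\bSig=\mathbf 0$ for $x\neq0$.

Put $\mathbf N=\ee_3\otimes\ee_3$ and $\mathbf I'=\mathbf I-\mathbf N$. We split $\mathrm{Sym}=V_1\oplus V_2\oplus V_3$ orthogonally. Here $V_1=\operatorname{span}\{\mathbf I',\mathbf N\}$, the space $V_2$ consists of the traceless upper left $2\times2$ blocks, and $V_3$ consists of the off-diagonal blocks. This splitting does not depend on $x$. We read off that
\begin{equation}\label{V23}
\bSig=\kappa\,\bD\ \text{ in }V_2,\qquad\bSig=\frac{2d}\ell\,\bD\ \text{ in }V_3 ,
\end{equation}
and both factors are positive on $[-1,1]$. The components of $r\bD$ and $r\bSig$ in $V_1$ depend on $s$ only. They are
\[
\boldsymbol\alpha=(a+\tfrac12wq)\,\mathbf I'+wb'\,\mathbf N,\qquad\boldsymbol\sigma=\beta\,\mathbf I'+z\,\mathbf N,\qquad\text{where }\beta=wd+p-\tfrac12wP .
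\]
Let $T=\boldsymbol\alpha:\boldsymbol\sigma=(2a+wq)\beta+wb'z$. Then
\[
r^2\,\bD:\bSig=T+\tfrac12w^2qP+s^2w\ell d .
\]
At $s=\pm1$ we have $a=1$, $B=\beta=\varepsilon$ and $T=2\varepsilon$. So $2aB-r^2\bD:\bSig$ vanishes there, and
\begin{equation}\label{defH}
wH=2aB-r^2\,\bD:\bSig
\end{equation}
defines a polynomial $H$ in $s$ and $\varepsilon$.

\begin{lemma}\label{lem:pos}
If $\varepsilon>0$ is small, then $\beta$, $T$ and $H$ are positive on $[-1,1]$.
\end{lemma}

\begin{proof}
For $\varepsilon=0$ we have $\beta=w(1+6w)$ and
\begin{align*}
T&=w\big[(2+3w-3w^2)(1+6w)-(1+3w)(2+7w-6w^2)\big]=2w^2,\\
H&=2(1+w)(1+6w)-2w=2+12w+12w^2 .
\end{align*}
The claim for $H$ follows by continuity. The functions $\beta$ and $T$ are affine in $\varepsilon$, and the coefficients of $\varepsilon$ equal $1$ and $2$ at $s=\pm1$. Hence both functions are positive, for all $\varepsilon>0$, in a fixed neighborhood of $s=\pm1$. Outside this neighborhood they have a positive lower bound for $\varepsilon=0$, and therefore also for small $\varepsilon$.
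\end{proof}

\subsection{The concentration and the material}
Fix such an $\varepsilon$. Let $\Theta(s)=\int_0^s\sqrt H$, choose $\delta>0$ with $\delta|\Theta|\le\frac12$ on $[-1,1]$, and set
\[
c_*=\delta\,\Theta(s),\qquad\uu_*=\delta\,\bU .
\]
These functions are smooth away from the origin and homogeneous of degree $0$. Thus they belong to $H^1(\Omega)$, and $\partial_{\mathbf n}c_*=0$ on $\partial\Omega$. Since $\Theta'>0$, the function $c_*$ is discontinuous at $0$.

The matrix $\boldsymbol\nu=\mathbf N-\frac z{2\beta}\mathbf I'\in V_1$ satisfies $\boldsymbol\nu:\boldsymbol\sigma=0$ and $\boldsymbol\nu:\mathbf N=1$. On $V_1$ we define
\[
\mathbb K(s)=\frac{\boldsymbol\alpha\otimes\boldsymbol\alpha}T+\lambda\,\boldsymbol\nu\otimes\boldsymbol\nu,\qquad\lambda(s)=\lambda_0-2\Psi(\delta\Theta(s))-\frac{(wb')^2}T ,
\]
with a constant $\lambda_0$ so large that $\lambda>0$. Because $\boldsymbol\alpha:\boldsymbol\sigma>0$, the matrices $\boldsymbol\alpha$ and $\boldsymbol\nu$ are linearly independent. Hence $\mathbb K$ is positive definite on $V_1$. Also $\mathbb K\boldsymbol\sigma=\boldsymbol\alpha$.

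Let $\widehat\CC(s)$ act as $\mathbb K(s)^{-1}$ on $V_1$, as multiplication by $\kappa$ on $V_2$, and as multiplication by $2d/\ell$ on $V_3$. This tensor is smooth, symmetric and positive definite. By \eqref{V23} and the choice of $\lambda$,
\begin{equation}\label{material}
\widehat\CC(s)\bD=\bSig,\qquad\tfrac12\widehat\CC(s)^{-1}\mathbf N:\mathbf N+\Psi(\delta\Theta(s))=\tfrac12\lambda_0 .
\end{equation}
The map $\delta\Theta$ is a diffeomorphism of $[-1,1]$ onto an interval $I\subset[-\frac12,\frac12]$. We define $\CC$ on $I$ by $\CC(\delta\Theta(s))=\widehat\CC(s)$, and extend it to a smooth symmetric positive definite tensor on $[-1,1]$. We put $\EE^*(c)=\CC(c)^{-1}\mathbf N$. By \eqref{material},
\begin{equation}\label{sum}
\Psi(c)+W(c,\EE)=\tfrac12\CC(c)\EE:\EE-\mathbf N:\EE+\tfrac12\lambda_0\qquad\text{for }c\in I .
\end{equation}

The stress of $(c_*,\uu_*)$ is $\bS_*=\delta\bSig-\mathbf N$. It is $O(1/r)$ and divergence free away from $0$, and hence divergence free in $\Omega$ in the weak sense. We take $\mathbf g=\bS_*\mathbf n$. This load is smooth, and testing with rigid motions shows that its resultant force and moment vanish. So (\textbf{W0}) holds, and $\uu_*$ equals $\uu[c_*]$ up to a rigid motion.

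\subsection{The equation for the concentration}
We regard $\Theta$ and $\widehat\CC$ as functions of $x$ and consider the vector field
\[
\mathbf Y=\tfrac12\big(|\nabla\Theta|^2+\bD:\bSig\big)\ee_3-\partial_3\Theta\,\nabla\Theta-\bSig\,\partial_3\bU ,
\]
which is homogeneous of degree $-2$. From $\bSig=\widehat\CC\bD$ and $\dv\bSig=\mathbf 0$ we obtain
\begin{equation}\label{divY}
\dv\mathbf Y=-\partial_3\Theta\,\Delta\Theta+\tfrac12(\partial_3\widehat\CC)\bD:\bD=\partial_3\Theta\Big(-\Delta\Theta+\frac\delta2\,\CC'(c_*)\bD:\bD\Big).
\end{equation}

We claim that $\mathbf Y$ is parallel to $x$. Away from the $x_3$-axis, let $\ee_\vartheta$ and $\ee_\varphi$ be the polar and azimuthal unit vectors, and let $\partial_\vartheta$ and $\partial_\varphi$ be the derivatives in these unit directions. We have $\ee_3\cdot\ee_\vartheta=-\sqrt w$, and $\partial_3=-\sqrt w\,\partial_\vartheta$ on functions homogeneous of degree $0$. Furthermore,
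\[
\partial_\varphi\bU=\frac ar\,\ee_\varphi,\qquad\bSig\ee_\varphi=\frac Br\,\ee_\varphi,\qquad\partial_3\bU\cdot\ee_\varphi=0,\qquad|\nabla\Theta|^2=(\partial_\vartheta\Theta)^2=\frac{wH}{r^2}.
\]
Hence $\mathbf Y\cdot\ee_\varphi=0$ and $\bD:\bSig=\partial_\vartheta\bU\cdot\bSig\ee_\vartheta+aB/r^2$. By \eqref{defH},
\[
\mathbf Y\cdot\ee_\vartheta=\sqrt w\Big(\tfrac12|\nabla\Theta|^2-\tfrac12\bD:\bSig+\partial_\vartheta\bU\cdot\bSig\ee_\vartheta\Big)=\frac{\sqrt w}{2r^2}\big(wH+r^2\bD:\bSig-2aB\big)=0 .
\]
This proves the claim.

A field that is parallel to $x$ and homogeneous of degree $-2$ is divergence free in $\R^3\setminus\{0\}$. Since $\partial_3\Theta>0$ away from the axis, \eqref{divY} and \eqref{sum} give
\[
\Delta c_*=\tfrac12\CC'(c_*)\EE(\uu_*):\EE(\uu_*)=\Psi'(c_*)+W_{,c}(c_*,\EE(\uu_*)).
\]
By continuity this holds for all $x\ne0$. The right-hand side is $O(r^{-2})$, hence integrable, and $\nabla c_*=O(1/r)$. Cutting a bounded test function off in $B_\rho$ therefore produces an error that vanishes as $\rho\to0$. Thus \eqref{state} holds with $\mu=0$, which proves point (1).

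\subsection{The force on the singularity}
Let $\bX=\operatorname{curl}(\chi\,x_1\ee_2)$, where $\chi\in C_0^\infty(\Omega)$ equals $1$ near $0$. Then $\dv\bX=0$, and $\bX=\ee_3$ near $0$. The Eshelby tensor of $(c_*,\uu_*)$ is
\[
\mathbb T_{jk}=\big(\tfrac12|\nabla c_*|^2+\Psi+W\big)\delta_{jk}-\partial_jc_*\,\partial_kc_*-\partial_j\uu_*\cdot\bS_*\ee_k .
\]
The equations just verified give $\partial_k\mathbb T_{jk}=0$ for $x\ne0$. By \eqref{sum}, $\mathbb T_{3k}=\delta^2Y_k+O(1/r)$. We integrate by parts outside $B_\rho$ and let $\rho\to0$:
\[
\JJ_\bX(c_*)=-\int_\Omega\mathbb T_{jk}\partial_kX_j=\lim_{\rho\to0}\int_{\partial B_\rho}\mathbb T_{3k}\frac{x_k}\rho=\delta^2\int_{\partial B_1}\mathbf Y\cdot x .
\]
On the unit sphere, \eqref{defH} and $\nabla\Theta\cdot x=0$ yield
\[
\mathbf Y\cdot x=s\,aB-\partial_3\bU\cdot\bSig x=s\,aB+sw(1+3w)(B+wP+s^2d)-swb'(wd+z).
\]
The polynomials $w,a,B,P,d,z$ are even in $s$, and the odd part of $b'$ is $-\varepsilon s$. Since $wd+z=2+8w$, we conclude that
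\begin{equation}\label{force}
\JJ_\bX(c_*)=2\pi\delta^2\varepsilon\int_{-1}^1s^2w(2+8w)\,ds>0 .
\end{equation}

Let $(c,\mu)$ be the solution with datum $c_*$ given by Theorem~\ref{thm:ex}. Suppose that $c(t)=c_*$ on an interval $[0,\eta]$ with $\eta>0$. Then $\nabla\mu=0$ there, and \eqref{eshelby} contradicts \eqref{force}. For $t_0\ge0$ we now define
\[
(c^{t_0},\mu^{t_0})(t)=\begin{cases}(c_*,0),&t\le t_0,\\(c,\mu)(t-t_0),&t>t_0.\end{cases}
\]
Each of these is a weak solution with datum $c_*$ and satisfies \eqref{enineq}. They are pairwise distinct, because $[0,t_0]$ is the largest initial interval on which $c^{t_0}$ equals $c_*$. \qed

\section{Proof of Theorem \ref{thm:long}}\label{sec:long}

\subsection{Regularity}
Point (1) is contained in Lemma~\ref{lem:prop}. For a.e.\ $t_0$ the pair $(c(t_0),\mu(t_0))$ is a state, and that lemma provides an interval $(t_0,t_0+\tau)$ on which the solution is strong. Let $J$ be the union of these intervals. Each such $t_0$ either lies in $J$ or is the left endpoint of a component of $J$. As there are only countably many components, $(0,\infty)\setminus J$ has measure zero.

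Now take $\tau=\tau(1)$ and $\sigma=\tau/2$. The right-hand side of \eqref{meanvalue} tends to $0$ as $t\to\infty$. Hence Lemma~\ref{lem:prop} applies with $M=1$ for all large $t$. The solution is therefore strong on a half-line, and
\begin{equation}\label{decay}
\operatorname*{ess\,sup}_{(t,\infty)}\|\nabla\mu\|\to0\qquad\text{as }t\to\infty .
\end{equation}
This proves point (2). The bounds of Theorem~\ref{thm:static} with $M=1$ hold for a.e.\ large $t$.

\subsection{Separation}
We use that small dissipation forces separation; compare \cite{GP}. For a.e.\ large $t$, the right-hand side of \eqref{state} satisfies $|f|\le K+|\mu-\overline\mu|$, with $K$ independent of $t$. Choose $k\in(0,1)$ with $F'(k)=K$. Let $v\ge0$ solve $-\Delta v+\theta v=|\mu-\overline\mu|$ with the Neumann condition. Then $\|v\|_\infty\le C\|\nabla\mu\|$. For $\zeta=(c-k-v)^+$ we obtain, since $F''\ge\theta$,
\[
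\|\nabla\zeta\|^2\le\int_\Omega\big(F'(k)-F'(c)+\theta v\big)\zeta\le-\theta\|\zeta\|^2 .
\]
So $c\le k+v$, and in the same way $-c\le k+v$. Point (3) follows from \eqref{decay} and the continuity of $c$.

\subsection{Convergence to equilibrium}
For a.e.\ large $t$, the function $\Psi'(c)+W_{,c}$ is now bounded in $C^{1/2}(\overline\Omega)$, and $\mu$ is bounded in $H^1$. By \eqref{CL2}, $c(t)$ lies in a fixed compact subset of $H^2(\Omega)$. Since $c$ is continuous in $H^1$, this holds for all large $t$, and $c$ is continuous in $H^2$. Let $\mathcal A$ be its $\omega$-limit set in $H^2$. It is compact and nonempty, and its elements satisfy $|c|\le1-\delta$.

We next derive the energy identity. Using $\uu(t)$ as a competitor in \eqref{energy} and expanding to second order, we find for a.e.\ large $t,t'$ that
\[
E(c(t'))-E(c(t))\le(\mu(t),c(t')-c(t))+K\|c(t')-c(t)\|_{H^1}^2 .
\]
The same holds with $t$ and $t'$ exchanged. Since $\partial_tc\in L^2_{loc}(H^1)$, difference quotients give
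\begin{equation}\label{eneq}
\frac d{dt}E(c)=(\mu,\partial_tc)=-\|\nabla\mu\|^2\qquad\text{for large }t .
\end{equation}
Thus $E(c(t))$ decreases to a limit $E_\infty$, and $E=E_\infty$ on $\mathcal A$.

Let $\mathcal X=\{v\in H^2(\Omega):\partial_{\mathbf n}v=0,\ \overline v=0\}$ and $\mathcal Y=\{v\in L^2(\Omega):\overline v=0\}$, and let $P_0$ be the orthogonal projection onto $\mathcal Y$. We use the \L ojasiewicz--Simon inequality in the following form \cite[Theorem 2]{FM}. Suppose that near $c_\infty\in m+\mathcal X$ the functional $E$ has an $L^2$-gradient $\mathcal M$ which is analytic with values in $\mathcal Y$. Suppose also that $\mathcal M(c_\infty)=0$ and that $\mathcal M'(c_\infty)\colon\mathcal X\to\mathcal Y$ is Fredholm of index zero. Then there is $\eta\in(0,\frac12]$ such that
\begin{equation}\label{LS}
|E(v)-E(c_\infty)|^{1-\eta}\le C\|\mathcal M(v)\|\qquad\text{for all $v$ near $c_\infty$ in }m+\mathcal X .
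\end{equation}

We check these hypotheses at $c_\infty\in\mathcal A$. Apply Lemma~\ref{lem:lin}(2) with $\mathbb A=\CC(c_\infty)$ and $p=4$. A Neumann series and (\textbf{W3}) show that $v\mapsto\uu[v]$ is analytic from a neighborhood of $c_\infty$ in $C(\overline\Omega)$ into $W^{1,4}$. Hence
\[
\mathcal R(v)=P_0\big(\Psi'(v)+W_{,c}(v,\EE(\uu[v]))\big)
\]
is analytic from that neighborhood into $\mathcal Y$. Since $\uu[v]$ is the minimizer in \eqref{energy}, the gradient of $E$ is $\mathcal M(v)=-\Delta v+\mathcal R(v)$. The embedding of $\mathcal X$ into $C(\overline\Omega)$ is compact, so $\mathcal M'(c_\infty)$ is a compact perturbation of an isomorphism. Finally, $\mathcal M(c(t))=\mu(t)-\overline{\mu(t)}$, and \eqref{decay} gives $\mathcal M(c_\infty)=0$. In particular, $c_\infty$ is the concentration of an equilibrium.

We cover $\mathcal A$ by finitely many neighborhoods in which \eqref{LS} holds. With a common exponent $\eta$ we get
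\[
(E(c(t))-E_\infty)^{1-\eta}\le C\|\nabla\mu(t)\|\qquad\text{for a.e.\ large }t .
\]
If $E(c(t))=E_\infty$ at some large time, then $c$ is constant from that time on, by \eqref{eneq}. Otherwise \eqref{eneq} yields
\[
-\frac d{dt}(E(c)-E_\infty)^\eta\ge\frac\eta C\|\nabla\mu\|=\frac\eta C\|\partial_tc\|_{-1}.
\]
In both cases $c(t)$ converges in $H^1(\Omega)'$, and by compactness it converges in $H^2(\Omega)$. Lemma~\ref{lem:elastic} and the bound on $\nabla\uu$ in $C^{1/2}$ give $\uu(t)\to\uu[c_\infty]$ in $C^1(\overline\Omega)$. This proves point (4). \qed

\end{document}
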